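\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{question}{Question}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\sparse}{\mathrm{spa}}
\newcommand{\light}{\mathrm{light}}

\title{Instance-Optimal Euclidean Spanners in One Greedy Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le, Solomon, Than, T\'oth and Zhang (FOCS 2024) showed how to compute, for $n$ points in $\real^d$ and small $\eps>0$, a spanner whose size and weight are within an absolute constant of those of the sparsest and the lightest $(1+\eps)$-spanner. Their algorithm repeats two pruning phases $O(\log^*(d/\eps))$ times, and its stretch is $1+\eps\cdot 2^{O(\log^*(d/\eps))}$.

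We give a short proof of their theorem, which also improves the stretch to $1+O(\eps)$. The algorithm is a single greedy pass that adds four helper edges with each edge it accepts. One charging argument bounds both size and weight. The constants in the stretch, size and weight are independent of the dimension, and the running time remains $\eps^{-O(d)}n\log^2 n$.
\end{abstract}

\section{Introduction}

Let $X$ be a set of $n$ points in $\real^d$. A graph $H=(X,E)$, with each edge weighted by its Euclidean length, is a \emph{Euclidean $t$-spanner} if $\dist_H(x,y)\le t\|xy\|$ for all $x,y\in X$. We call $t$ the \emph{stretch}, $|E|$ the \emph{size}, and the total edge length $\|E\|$ the \emph{weight}. The study of such graphs goes back to Chew~\cite{Chew86}.

\paragraph{Existential optimality.}
For fixed $d$, the worst case is well understood. The greedy $(1+\eps)$-spanner~\cite{ADDJS93} has $O_d(\eps^{1-d}n)$ edges and weighs $O_d(\eps^{-d}\log\eps^{-1})$ times as much as a minimum spanning tree. Up to the logarithm, some point sets admit nothing better~\cite{LS19}.

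\paragraph{Bicriteria instance optimality.}
A particular input may admit a far better spanner. Let $E_\sparse$ and $E_\light$ be $(1+\eps)$-spanners of $X$ of minimum size and of minimum weight. Both are NP-hard to compute~\cite{GKKKM10,CC13}. Following Le, Solomon, Than, T\'oth and Zhang~\cite{LSTTZ24}, call an algorithm \emph{$(c,\kappa)$-instance optimal} for sparsity and lightness if it always returns a $(1+c\eps)$-spanner with at most $\kappa|E_\sparse|$ edges and weight at most $\kappa\|E_\light\|$. They showed that for the greedy spanner and any constant $c$, the ratio $\kappa$ grows polynomially in $1/\eps$, already in the plane. Their main theorem is the following tradeoff, in which the ratio is understood to be at least a constant.

\begin{theorem}[{\cite[Theorem 1.3]{LSTTZ24}}]\label{thm:old}
For every integer $k\ge1$, there is an algorithm that runs in $\eps^{-O(d)}n\log^2n$ time and is $\big(2^{O(k)},\,O(\log^{(k)}\eps^{-1}+\log^{(k-1)}d)\big)$-instance optimal for sparsity and lightness. Here $\log^{(k)}$ is the logarithm iterated $k$ times.
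\end{theorem}

Either parameter can be made constant, at the expense of the other. They asked whether this expense is necessary.

\begin{tcolorbox}
\begin{question}[{\cite[Question 1.2]{LSTTZ24}}]\label{ques}
Is $(c,\kappa)$-instance optimality achievable in polynomial time with $c$ and $\kappa$ depending only on $d$?
\end{question}
\end{tcolorbox}

\subsection{Our Contribution}

\begin{theorem}[Main theorem]\label{thm:main}
Given a set $X$ of $n$ points in $\real^d$ and $0<\eps\le10^{-10}$, one can compute in $\eps^{-O(d)}n\log^2n$ time a $(1+O(\eps))$-spanner $(X,E)$ with
\[
|E|=O(|E_\sparse|)\qquad\text{and}\qquad\|E\|=O(\|E_\light\|).
\]
All implied constants are absolute.
\end{theorem}

This gives Theorem~\ref{thm:old} for all $k$ at once and answers Question~\ref{ques}. The proof needs no repeated pruning, no covering step, and no worst-case bound on sparsity or lightness. The bounds on stretch, size and weight are proved from first principles. For the running time we quote one standard construction of a sparse spanner. We have not tried to optimize the constants.

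\paragraph{Remark on the range of $\eps$.}
Theorem~\ref{thm:old} is stated in~\cite{LSTTZ24} for $\eps\in(0,1)$, but it is proved under the standing assumption $\eps\cdot2^{O(\log^*(d/\eps))}<10^{-20}$ (Equation~(1) there). Theorem~\ref{thm:main} covers all of that range. For $10^{-10}<\eps<1$ we do not claim a fast algorithm with a dimension-free ratio, but each of the two properties can be had separately.

First, running our algorithm with $10^{-10}$ in place of $\eps$ is fast, and it gives $c=O(1)$ and $\kappa=O_d(1)$ by the worst-case bounds above. Second, exhaustive search gives $c=\kappa=3$. To see this, let $\tau=\|E_\light\|/|E_\sparse|$, and keep the edges of $E_\light$ longer than $\tau$ and the edges of $E_\sparse$ of length at most $2\tau$. These are at most $2|E_\sparse|$ edges of total weight at most $3\|E_\light\|$. Each discarded edge of $E_\light$ retains its spanner path in $E_\sparse$, so the stretch is at most $(1+\eps)^2$.

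\subsection{Related Work on Approximate Spanners}

To our knowledge, the proof in~\cite{LSTTZ24} is the only earlier proof of Theorem~\ref{thm:old}. Its authors later developed iterated pruning for weighted planar graphs, again with a factor $2^{O(\log^*(1/\eps))}$ in the stretch~\cite{LSTTZ25}. Dehaleesan et al.~\cite{DMSST26} gave an approximation scheme for unweighted unit disk graphs and stretch at least $4$. In general graphs, a sparsest $2$-spanner can be approximated within $O(\log n)$~\cite{KP94}, while larger stretch is much harder~\cite{DKR16}.

Several ideas below come from~\cite{LSTTZ24}: helper edges in the middle of an accepted edge, the slack gained from a path that uses existing edges (Lemma~\ref{lem:skip}), the stitching of short edges (Lemma~\ref{lem:many}), and the contraction of very short edges in the implementation. Like that paper, we use the observation of Bhore and T\'oth~\cite{BT22} that much of a nearly shortest path is nearly parallel to its chord. Running the greedy algorithm on the edges of a sparse spanner is due to Das and Narasimhan~\cite{DN97}.

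The new ingredient is Lemma~\ref{lem:capture}, together with the idea of charging an edge to the optimal path of a \emph{different} pair of points. The lemma is a Euclidean relative of the center-capturing vertices that Panigrahy and Vishwanathan~\cite{PV98} used for asymmetric $k$-center. In that problem such vertices need not exist, and a $\log^*n$ loss is inherent under a standard complexity assumption~\cite{CGHKKKN05}. In our setting a substitute always exists nearby.

\section{Technical Overview}

\paragraph{The construction.}
We run the greedy algorithm with stretch $1+\delta$, where $\delta$ is a large constant times $\eps$. Suppose that some polygonal path from $s$ to $t$ has length $(1+O(\eps))\|st\|$, and that edges already in $H$ make up a constant fraction of it. The stretch $1+\delta$ is paid only on the rest of the path, so the algorithm skips $st$. Helper edges are there to create such paths.

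The difficult case is that of many pairs whose optimal paths share one long edge $xy$. On accepting one such pair $st$, we would like to add an edge $ab$ that can replace $xy$ for all the others. But we do not know $xy$, and there may be no point $a$ that works for all the candidates for $x$. Le et al.\ treat this as a covering problem, which is the source of their logarithm.

We move the pair instead. Near $s$ there is always a point $s^*$ for which a single point $a$ does work for all candidates, and likewise there are $t^*$ and $b$ near $t$. The optimal spanner must connect $s^*$ to $t^*$ as well, so we add $ab$ and charge $st$ to that path.

\paragraph{Sparsity and lightness analysis.}
Each accepted edge $e$ gets a \emph{footprint}, a part of the optimal spanner of length $\Omega(\|e\|)$. Because of the helper edges, a point lies in only $O(1)$ footprints of edges of comparable length. Footprints of much shorter edges cannot cover most of the footprint of $e$, since those edges could then be stitched into a path that makes the algorithm skip $e$. So $e$ owns a length $\Omega(\|e\|)$ of the optimal spanner, up to bounded overlap. This bounds the weight, and rescaling every optimal edge to unit length bounds the size.

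\paragraph{Fast implementation.}
After contracting very short edges, two truncated runs of Dijkstra's algorithm decide whether to accept an edge. The same runs find all the points needed to choose its helpers.

\section{Preliminaries}

Throughout, $0<\eps\le10^{-10}$ and $\delta=10^9\eps$. We write $B(x,r)$ for the closed ball with center $x$ and radius $r$.

Fix a unit vector $u$. The \emph{height} of a vector $v$ is $h(v)=\langle v,u\rangle$, its transversal part is $v^\perp=v-h(v)u$, and its \emph{excess} is
\[
\phi(v)=\|v\|-h(v)\ge0.
\]
For points $p,q$ we put $\phi(p,q)=\phi(q-p)$. This is not symmetric, but it satisfies $\phi(p,r)\le\phi(p,q)+\phi(q,r)$ and $\phi(p,q)\le2\|pq\|$. Replacing $u$ by $-u$ swaps the two arguments. The excess of a polygonal path from $p$ to $q$ is the sum of the excesses of its segments, which equals its length minus $h(q-p)$.

\begin{observation}
For every vector $v$ and every $\lambda>0$,
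\begin{align}
&\phi(v)\le\lambda\iff\|v^\perp\|^2\le2\lambda h(v)+\lambda^2,\label{eq:par}\\
&\|v^\perp\|^2\le\big\|v-\|v\|u\big\|^2=2\|v\|\,\phi(v),\label{eq:low}\\
&\phi(v)\le\|v^\perp\|^2/\|v\|\qquad\text{if }h(v)>0.\label{eq:up}
\end{align}
If $\phi'$ is the excess with respect to another unit vector $u'$, then
\begin{equation}\label{eq:turn}
\phi'(v)\le2\phi(v)+\|v\|\cdot\|u-u'\|^2.
\end{equation}
\end{observation}
\begin{proof}
For~\eqref{eq:par}, square $\|v\|\le h(v)+\lambda$; both conditions force $h(v)+\lambda\ge0$. For~\eqref{eq:low}, expand the square. The identity $\|v^\perp\|^2=\phi(v)(\|v\|+h(v))$ gives~\eqref{eq:up}. Finally, \eqref{eq:turn} follows from the equality in~\eqref{eq:low} and $\|y+z\|^2\le2\|y\|^2+2\|z\|^2$.
\end{proof}

\begin{lemma}[Capture]\label{lem:capture}
Let $L\subset\real^d$ be finite, $s\in L$ and $\lambda>0$. There are points $s^*,a\in L$ such that $\phi(s,s^*)\le4\lambda$ and
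\[
\phi(x,a)\le25\lambda\qquad\text{for every $x\in L$ with $\phi(s^*,x)\le\lambda$.}
\]
They can be found with $O(\log(2+\mathrm{diam}(L)/\lambda))$ scans of $L$.
\end{lemma}
\begin{proof}
Put $q_0=s$, and let $q_{i+1}$ be a highest point of $P_i=\{x\in L:\phi(q_i,x)\le\lambda\}$. Since $q_i\in P_i$, the rise $r_i=h(q_{i+1}-q_i)$ is nonnegative. Put $\omega_i=\sqrt{2\lambda r_i+\lambda^2}$. By~\eqref{eq:par},
\[
\|(x-q_i)^\perp\|\le\omega_i\qquad\text{for all }x\in P_i.
\]
Let $i$ be the first index with $\omega_{i+1}\ge\omega_i/2$. As every $\omega_j$ is at least $\lambda$, this index is reached within the stated number of scans. Take $s^*=q_i$ and $a=q_{i+2}$.

If $i=0$, then $s^*=s$. Otherwise $h(s^*-s)\ge r_0$ and $\|(s^*-s)^\perp\|\le\omega_0+\dots+\omega_{i-1}\le2\omega_0$, so~\eqref{eq:par} gives $\phi(s,s^*)\le4\lambda$. For $x\in P_i$ we have $h(a-x)\ge r_{i+1}$ and $\|(a-x)^\perp\|\le2\omega_i+\omega_{i+1}\le5\omega_{i+1}$, so~\eqref{eq:par} gives $\phi(x,a)\le25\lambda$.
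\end{proof}

\section{Instance-Optimal Euclidean Spanners}

\subsection{A Greedy Algorithm with Helper Edges}

Let $G$ be any $(1+\eps)$-spanner of $X$, with its edges oriented arbitrarily. An edge $e=st$ has direction $u_e=(t-s)/\|e\|$. We write $\phi_e$ for the excess with respect to $u_e$, and $h_e(x)=\langle x-s,u_e\rangle$ for the height of a point $x$ above $s$. The \emph{tube} $T_e$ is the set of points within distance $10\sqrt\eps\,\|e\|$ of the segment $st$.

The algorithm tolerates small errors, which we exploit only in Section~\ref{sec:fast}. On a first reading, one may take $G$ to be the complete graph, $D=\dist_H(s,t)$ and $Y=X$. This version already runs in polynomial time in any dimension.

\begin{tcolorbox}
Start with $H=(X,\emptyset)$. Examine the edges $e=st$ of $G$ in nondecreasing order of their length $\ell=\|e\|$.
\begin{enumerate}[leftmargin=*]
\item Obtain $D$ with $\dist_H(s,t)-\eps\ell\le D\le\dist_H(s,t)$. If $D\le(1+\delta)\ell$, \emph{skip} $e$. Otherwise \emph{accept} $e$ and perform Steps 2--5.
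\item Take $Y\subseteq X$ with $s,t\in Y$ such that each $x\in X$ has a point $\bar x\in Y$ within distance $\eps\ell$. Let
\[
L=Y\cap B(s,\ell/100),\quad R=Y\cap B(t,\ell/100),\quad M=(Y\cap T_e)\setminus(L\cup R).
\]
\item Apply Lemma~\ref{lem:capture} with $\lambda=8\eps\ell$ twice: to $L,s$ in direction $u_e$, obtaining $s^*,a_1$, and to $R,t$ in direction $-u_e$, obtaining $t^*,b_1$.
\item Let $a_2$ and $b_2$ minimize and maximize $h_e$ over $M$. If $M=\emptyset$, let $a_2=a_1$ and $b_2=b_1$.
\item Add $e$ and the \emph{helper edges} $a_1b_1,a_1b_2,a_2b_1,a_2b_2$ to $H$, omitting loops and duplicates.
\end{enumerate}
\end{tcolorbox}

Taking $x=s^*$ in Lemma~\ref{lem:capture} gives $\phi_e(s,a_1)\le29\lambda$. Since $\|sa_1\|\le\ell/100$, the equality in~\eqref{eq:low} shows that $a_1\in T_e$. Likewise $b_1\in T_e$. So all helper edges lie in $T_e$ and have length at most $2\ell$.

\subsection{Stretch Analysis}

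\begin{claim}\label{clm:stretch}
When an edge of length $\ell$ is examined, $\dist_H(x,y)\le(1+\delta+3\eps)\|xy\|$ for all $x,y\in X$ with $\|xy\|<\ell/(1+\eps)$. At termination this holds for all pairs.
\end{claim}
\begin{proof}
All edges of a shortest $xy$-path in $G$ have already been examined. The endpoints of an examined edge have stretch at most $1+\delta+\eps$ in $H$, and $(1+\eps)(1+\delta+\eps)\le1+\delta+3\eps$.
\end{proof}

\begin{lemma}\label{lem:skip}
Suppose that when $e=st$ is examined, some polygonal path from $s$ to $t$ with vertices in $X$ has $\phi_e$-excess at most $2\cdot10^6\eps\|e\|$, and segments of it of total length at least $\|e\|/100$ are edges of $H$. Then $e$ is skipped.
\end{lemma}
\begin{proof}
Scale so that $\|e\|=1$. The path has length at most $1+2\cdot10^6\eps$, so its other segments have total length at most $0.995$. Claim~\ref{clm:stretch} applies to each of them, and hence
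\[
D\le\dist_H(s,t)\le1+2\cdot10^6\eps+0.995(\delta+3\eps)\le1+\delta.\qedhere
\]
\end{proof}

\subsection{Sparsity and Lightness Analysis}

Fix any $(1+\eps)$-spanner $(X,E^*)$. Replace each of its edges by two oppositely directed segments, called \emph{arcs}. Let $\Omega$ be the disjoint union of these $2|E^*|$ arcs, and let $\mu$ be the length measure on $\Omega$. Thus each point of $\Omega$ belongs to exactly one arc.

\paragraph{Charging scheme.}
For an accepted edge $e=st$, let $\pi_e$ be a shortest path in $E^*$ from $s^*$ to $t^*$, viewed as a sequence of arcs.

\begin{claim}\label{clm:path}
The $\phi_e$-excess of $\pi_e$ is at most $6\eps\|e\|$, and that of $ss^*\circ\pi_e\circ t^*t$ is at most $70\eps\|e\|$. Every point within distance $\eps\|e\|$ of $\pi_e$ lies in $T_e$.
\end{claim}
\begin{proof}
Scale so that $\|e\|=1$. The segments $ss^*$ and $t^*t$ have length at most $1/100$ and excess at most $32\eps$. By~\eqref{eq:low}, their transversal parts have norm at most $0.8\sqrt\eps$. Hence $\|(t^*-s^*)^\perp\|\le1.6\sqrt\eps$, and~\eqref{eq:up} gives $\phi_e(s^*,t^*)\le2.56\eps/0.98$. The excess of $\pi_e$ is at most $\phi_e(s^*,t^*)+\eps\|s^*t^*\|\le6\eps$, and adding the two segments gives $70\eps$.

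A point $z$ within distance $\eps$ of $\pi_e$ therefore has $\|sz\|+\|zt\|\le1+72\eps$, that is, $\phi_e(s,z)+\phi_e(z,t)\le72\eps$. It is within distance $0.6$ of $s$ or of $t$. By the equality in~\eqref{eq:low}, its distance from the segment $st$ is at most $\sqrt{2\cdot0.6\cdot72\eps}<10\sqrt\eps$.
\end{proof}

For $\eta\in[\|e\|/4,\,3\|e\|/4]$, let $p_e(\eta)\in\Omega$ be the first point of $\pi_e$ at height $\eta$. These points occur along $\pi_e$ in order of height, and the arc $xy$ on which $p_e(\eta)$ is reached has $h_e(x)\le\eta\le h_e(y)$. Call $\eta$ \emph{good} if
\begin{enumerate}[(i)]
\item $\eta$ differs from both $h_e(a_2)$ and $h_e(b_2)$ by at least $\|e\|/20$, and
\item the unit direction of this arc is within distance $11\sqrt\eps$ of $u_e$.
\end{enumerate}
By~\eqref{eq:low}, an arc violating (ii) has excess at least $60\eps$ per unit length. Such arcs of $\pi_e$ thus have total length at most $\|e\|/10$. So the good heights have measure at least $(\frac12-\frac15-\frac1{10})\|e\|=\|e\|/5$. The \emph{footprint} of $e$ is
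\[
F_e=\{p_e(\eta):\eta\text{ is good}\}\subseteq\Omega.
\]
It is a finite union of segments, all lying in $T_e$. We charge $e$ to the set
\[
U_e=F_e\setminus\bigcup\{F_f:f\text{ is accepted and }\|f\|\le\|e\|/10\}.
\]

\begin{claim}\label{clm:share}
Let $p\in F_e\cap F_f$. Then $\|u_e-u_f\|\le22\sqrt\eps$. Moreover, all $z,z'\in T_f$ satisfy $\|pz\|\le\|f\|$ and $\|(z-z')^\perp\|\le42\sqrt\eps\,\|f\|$, where $\perp$ refers to $u_e$.
\end{claim}
\begin{proof}
The first bound follows from (ii) for the arc containing $p$. Since $p\in T_f$ projects to the middle half of $f$, we have $\|pz\|\le(\frac34+20\sqrt\eps)\|f\|\le\|f\|$. Finally, $z-z'$ is within distance $20\sqrt\eps\,\|f\|$ of $cu_f$ for some $|c|\le\|f\|$, and $cu_f$ is within distance $22\sqrt\eps\,\|f\|$ of $cu_e$.
\end{proof}

The next two lemmas show that the sets $U_e$ have bounded overlap and that they are large.

\begin{lemma}[Edges of comparable length]\label{lem:one}
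For every $p\in\Omega$ and $r>0$, at most $N=10^8$ accepted edges $e$ with $r\le\|e\|<10r$ have $p\in F_e$.
\end{lemma}
\begin{proof}
Label each such edge by the pair $(h_e(p),\,\|e\|-h_e(p))\in[0,10r]^2$. If there are more than $N$ edges, two of them have labels that differ by at most $r/1000$ in each coordinate. Call the earlier one $f$ and the later one $e=st$. Scale so that $\|e\|=1$. Then the labels differ by at most $0.001$ in each coordinate, and $0.998\le\|f\|\le1$. We show that a helper edge of $f$ makes the algorithm skip $e$.

Let $xy$ be the arc containing $p$; it belongs to both $\pi_e$ and $\pi_f$. Below, $L,M,R,a_i,b_i,\bar x,\bar y$ refer to the step that accepted $f$, and $\perp$ refers to $u_e$. By Claim~\ref{clm:path}, $\bar x\in T_f$. Also $h_f(\bar x)\le h_f(p)+\eps$, so $\bar x\notin R$. Put $a=a_1$ if $\bar x\in L$, and $a=a_2$ if $\bar x\in M$. We claim that
\begin{equation}\label{eq:left}
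h_f(a)\le h_f(p)-\|f\|/20\qquad\text{and}\qquad\phi_e(s,a)\le6\cdot10^5\eps.
\end{equation}

\emph{Case $\bar x\in L$.} The first bound holds because $h_f(a)\le\|f\|/100$. By Claim~\ref{clm:path}, the $\phi_f$-excess from the first vertex of $\pi_f$ to $\bar x$ is at most $6\eps\|f\|+2\|x\bar x\|\le8\eps\|f\|$. Lemma~\ref{lem:capture} gives $\phi_f(\bar x,a)\le200\eps$, so $\phi_f(x,a)\le202\eps$. We have $\phi_e(s,x)\le70\eps$ because $x$ lies on $\pi_e$, and $\|xa\|\le2$ by Claim~\ref{clm:share}. Now~\eqref{eq:turn} yields
\[
\phi_e(s,a)\le\phi_e(s,x)+\phi_e(x,a)\le(70+2\cdot202+2\cdot22^2)\,\eps.
\]

\emph{Case $\bar x\in M$.} Here $h_f(a)\le h_f(\bar x)\le h_f(p)+\eps$, so condition (i) for $f$ gives the first bound. Since $a$ is in $M$, it lies in $T_f$ at distance more than $\|f\|/100$ from the start of $f$. Thus $h_f(a)\ge(0.01-20\sqrt\eps)\|f\|\ge0.009$. Comparing the labels and using Claim~\ref{clm:share},
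\[
h_e(a)=h_f(a)+\big(h_e(p)-h_f(p)\big)+\langle a-p,\,u_e-u_f\rangle\ge0.009-0.001-22\sqrt\eps\ge\tfrac1{200}.
\]
Also $\|(a-s)^\perp\|\le\|(a-p)^\perp\|+\|(p-s)^\perp\|\le52\sqrt\eps$. By~\eqref{eq:up}, $\phi_e(s,a)\le200\cdot52^2\eps$. This proves~\eqref{eq:left}.

The symmetric argument, with $\bar y$, $R$ and the second coordinate of the labels, gives $b\in\{b_1,b_2\}$ with $h_f(b)\ge h_f(p)+\|f\|/20$ and $\phi_e(b,t)\le6\cdot10^5\eps$. Since $\|ab\|\le2$, we get $\langle b-a,u_e\rangle\ge\|f\|/10-44\sqrt\eps\ge0.09$. Claim~\ref{clm:share} and~\eqref{eq:up} give $\phi_e(a,b)\le42^2\eps/0.09\le2\cdot10^4\eps$.

So the path $s,a,b,t$ has excess less than $2\cdot10^6\eps$. Its segment $ab$ has length at least $0.09$ and was added to $H$ with $f$. By Lemma~\ref{lem:skip}, $e$ is skipped, a contradiction.
\end{proof}

\begin{lemma}[Much shorter edges]\label{lem:many}
Every accepted edge $e$ has $\mu(U_e)\ge\|e\|/10$.
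\end{lemma}
\begin{proof}
Let $e=st$, put the origin at $s$, and scale so that $\|e\|=1$. Here $h$, $\phi$ and $\perp$ refer to $u_e$. For each accepted $f$ with $\|f\|\le1/10$ whose footprint meets $F_e$, choose $p_f\in F_e\cap F_f$ and let
\[
I_f=\big[h(p_f)-2\|f\|,\ h(p_f)+2\|f\|\big]\subset(0,1).
\]
By Claim~\ref{clm:share}, $I_f$ contains the heights of all points of $F_f$. So every good height outside $\bigcup_fI_f$ is the height of a point of $U_e$. Projection does not increase length, so it suffices to show that $\bigcup_fI_f$ has measure at most $1/10$.

Suppose not. Take a minimal subfamily of the intervals with the same union, and sort it from left to right. Its odd-numbered members are pairwise disjoint, and so are its even-numbered members. One of these two families has total length at least $1/20$. Let its edges be $s_1t_1,\dots,s_mt_m$ in order, with lengths $\ell_i$ and chosen points $p_i$. Then $1/80\le\sum_i\ell_i\le1/4$, and all these edges were accepted before $e$. We bound the excess of the path
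\[
Q=(s,s_1,t_1,\dots,s_m,t_m,t).
\]

Put $p_0=t_0=s$, $p_{m+1}=s_{m+1}=t$ and $\ell_0=\ell_{m+1}=0$. For $0\le i\le m$, compare $v_i=s_{i+1}-t_i$ with $w_i=p_{i+1}-p_i$. The chosen intervals are disjoint and lie in $(0,1)$, so $0<\ell_i+\ell_{i+1}\le h(w_i)/2$. Claim~\ref{clm:share} now gives
\[
\|v_i-w_i\|\le h(w_i)/2\qquad\text{and}\qquad\|v_i^\perp\|\le\|w_i^\perp\|+21\sqrt\eps\,h(w_i).
\]
In particular, $h(v_i)>0$ and $\|v_i\|\ge\|w_i\|/2$. By~\eqref{eq:up} and~\eqref{eq:low},
\[
\phi(v_i)\le\frac{2\|w_i^\perp\|^2+2\cdot21^2\eps\,h(w_i)^2}{\|w_i\|/2}\le8\phi(w_i)+1764\,\eps\,h(w_i).
\]
The points $p_i$ occur in order along $ss^*\circ\pi_e\circ t^*t$, so $\sum_i\phi(w_i)\le70\eps$. Moreover, $\sum_ih(w_i)=1$, and $\phi(s_i,t_i)\le\frac12\cdot22^2\eps\ell_i$ by~\eqref{eq:low} and Claim~\ref{clm:share}. Hence $Q$ has excess at most $(560+1764+242)\eps$. By Lemma~\ref{lem:skip}, $e$ is skipped, a contradiction.
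\end{proof}

\paragraph{Putting it all together.}
Let $A$ be the set of accepted edges. If $U_e$ and $U_f$ meet, then $\|e\|$ and $\|f\|$ differ by a factor less than $10$. By Lemma~\ref{lem:one}, each point of $\Omega$ therefore lies in at most $N$ of the sets $U_e$. Lemma~\ref{lem:many} gives
\[
\|A\|\le10\sum_{e\in A}\mu(U_e)\le10N\mu(\Omega)=20N\|E^*\|.
\]
Every arc $g$ that meets $U_e$ belongs to $\pi_e$, so $\|g\|\le2\|e\|$. Consequently,
\[
|A|\le\sum_{e\in A}\frac{10\,\mu(U_e)}{\|e\|}\le\sum_{\text{arcs }g}\frac{20}{\|g\|}\sum_{e\in A}\mu(U_e\cap g)\le40N|E^*|.
\]
The output has at most $5|A|$ edges and weight at most $9\|A\|$, and it does not depend on $E^*$. Take $E^*=E_\sparse$ for the size and $E^*=E_\light$ for the weight. Together with Claim~\ref{clm:stretch}, this proves Theorem~\ref{thm:main} except for the running time.

\section{Fast Implementation}\label{sec:fast}

We work in the real RAM model. We use the following result of Gottlieb and Roditty~\cite{GR08}, specialized from doubling metrics to $\real^d$: for $0<\gamma\le1/2$, a $(1+\gamma)$-spanner of $n$ points with $\gamma^{-O(d)}n$ edges can be built in $\gamma^{-O(d)}n\log n$ time.

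\subsection{The Input Spanner}

A standard thinning step makes this spanner sparse at every place and scale.

\begin{lemma}\label{lem:base}
In $\eps^{-O(d)}n\log n$ time one can build a $(1+\eps)$-spanner $G$ with $\eps^{-O(d)}n$ edges such that, for every $r>0$, each ball of radius $12r$ contains at most $\eps^{-O(d)}$ edges of $G$ with length in $[r,2r]$.
\end{lemma}
\begin{proof}
Let $G_0$ be the spanner above for $\gamma=\eps/8$. Split its edges into classes: repeatedly take the least remaining length $\rho$, and form a class from the remaining edges shorter than $2\rho$. Cover the endpoints of this class by disjoint half-open cubes of diameter $\gamma\rho$, by sorting along each axis and cutting greedily. Between any two cubes, keep only one edge of the class. Let $G$ consist of the kept edges.

We prove $\dist_G(x,y)\le(1+\eps)\|xy\|$ by induction on $\|xy\|$. For each edge $pq$ of a shortest $xy$-path in $G_0$, there is a kept edge $p'q'$ with $\|pp'\|,\|qq'\|\le\gamma\|pq\|<\|xy\|$. By induction,
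\[
\dist_G(p,q)\le\|p'q'\|+2(1+\eps)\gamma\|pq\|\le(1+6\gamma)\|pq\|.
\]
The induction step follows, since $(1+\gamma)(1+6\gamma)\le1+\eps$.

At most two classes contain lengths in $[r,2r]$, and they have $r/2<\rho\le2r$. Their cubes have side at least $\gamma r/(2\sqrt d)$. The cubes that meet a ball of radius $12r$ lie in a ball of radius $13r$, whose volume is $(O(r)/\sqrt d)^d$. So there are $\eps^{-O(d)}$ such cubes, and $\eps^{-O(d)}$ kept edges between them.
\end{proof}

\subsection{Running Time}

We run the algorithm on the spanner $G$ of Lemma~\ref{lem:base}. Then $H$ never has more than $\eps^{-O(d)}n$ edges.

\paragraph{Clusters.}
Before examining an edge of length $\ell$, contract all edges of $H$ of length at most $\eps\ell/n$. Call the resulting vertex sets \emph{clusters}. As $\ell$ never decreases, clusters only merge. We keep the uncontracted edges in a heap. On each merge we relabel the smaller cluster and concatenate the two incidence lists, and we discard a loop from a list when a search first meets it. All this takes $\eps^{-O(d)}n\log n$ time in total.

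Contracting an edge amounts to giving it length zero, and a simple path has fewer than $n$ edges. So distances in the contracted graph underestimate those in $H$ by at most $\eps\ell$. In particular, every cluster has diameter at most $\eps\ell$. We may therefore let $D$ be the contracted distance from $s$ to $t$, and let $Y$ consist of $s$, $t$ and one stored point from each cluster.

\paragraph{Examining an edge.}
For $e=st$, run Dijkstra's algorithm in the contracted graph from $s$ and from $t$, settling only the clusters at distance at most $2\ell$. This decides the test in Step~1. Every point of $L\cup M\cup R$ is within distance $0.6\ell$ of $s$ or $t$, so by Claim~\ref{clm:stretch} its cluster is settled. Steps 2--5 then need $O(\log(1/\eps))$ passes over the settled clusters. If the two searches scan $m_e$ non-loop edges, examining $e$ takes $O\big((1+m_e)(\log n+d\log(1/\eps))\big)$ time.

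\paragraph{Counting the scans.}
Fix an edge $g$ of $H$, and suppose it is scanned as a non-loop edge while $e$ is examined. Then $\eps\|e\|/n<\|g\|\le2\|e\|$, so $\|e\|$ lies in one of $O(\log(n/\eps))$ ranges $[r,2r]$ determined by $g$. Also, an endpoint of $g$ is within distance $(2+\eps)\|e\|$ of an endpoint of $e$. So $e$ lies in the ball of radius $6\|e\|\le12r$ around the midpoint of $g$. By Lemma~\ref{lem:base}, each range contains $\eps^{-O(d)}$ such edges $e$.

Summing over $g$ gives $\sum_em_e\le\eps^{-O(d)}n\log n$. The total running time is thus $\eps^{-O(d)}n\log^2n$, which completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
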